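\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}
\title[Random projections by inverse distance weighting]{Random projections on doubling spaces\\ by inverse distance weighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosio and Puglisi showed that gentle partitions of unity induce strong random projections. With a theorem of Lee and Naor, this gives $O(\log\lambda)$-random projections on the closed subsets of a space with doubling constant $\lambda$. We give a short, self-contained proof of both statements. The projection is defined by one formula, a normalized negative power of the distance summed over nets of all scales, and it is estimated with two geometric series and Bernoulli's inequality. No random partition, Whitney covering or doubling measure is used. We also shorten the proof of their criterion for the bounded approximation property of $\F(X)$.
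\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a non-empty closed subset of a metric space $(X,d)$. McShane's formula \cite{McS} extends real Lipschitz functions from $M$ to $X$, but it is nonlinear and depends on the order of $\R$. For maps $f$ with values in a Banach space one averages instead:
$$E(f)(x)=\int_M f\,d\upsilon_x .$$
Here the $\upsilon_x$ are probability measures on $M$, with $\upsilon_x=\delta_x$ for $x\in M$. If $x\mapsto\upsilon_x$ is $K$-Lipschitz for the transport distance $W_1$, then $E$ is a linear extension operator of norm at most $K$. Such families were considered by Ohta \cite{Ohta} and by Ambrosio and Puglisi \cite{AP}, who call them \emph{strong $K$-random projections}.

The main theorem of \cite{AP}, Theorem~2.8 there, makes two assertions about a Polish space $X$. First, a $K$-gentle partition of unity induces a strong $K$-random projection (see also \cite[Lemma~4.3]{Ohta}). Second, if $X$ has doubling constant $\lambda$, then every closed subset admits a strong $C\log\lambda$-random projection. The difficulty lies in the second assertion. In \cite{AP} it is deduced from the gentle partitions that Lee and Naor \cite{LN} build out of random partitions, and Problem~1 of \cite{AP} asks for a direct proof.

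The closest earlier work is that of Bru\`e, Di Marino and Stra \cite{BDS}, who gave two direct proofs. The first constructs a Whitney covering of $X\setminus M$ by enlarged Voronoi cells and bounds its multiplicity. It then builds a partition of unity by the method of Johnson, Lindenstrauss and Schechtman \cite{JLS}. Basso \cite{Basso} also uses Whitney coverings, and obtains the extension constant $10^5\log\lambda$; see \cite{AA} for a recent version of this scheme. The second proof in \cite{BDS}, like the earlier argument of A.~and Yu.~Brudnyi \cite{BB}, averages against a doubling measure. It therefore rests on the existence theorem of Vol'berg and Konyagin \cite{VK}. Both proofs in \cite{BDS} embed $X$ in a Banach space, estimate slopes, and conclude by H\"older's inequality.

In this paper we dispense with all these steps. For $k\in\mathbb Z$ let $N_k$ be a $2^k$-net of $M$, and for $x\notin M$ put
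\begin{equation}\label{eq:formula}
\upsilon_x=\frac1{S(x)}\sum_{k\in\mathbb Z}\ \sum_{p\in N_k}\frac{(2\lambda)^k}{\bigl(2^k+d(x,p)\bigr)^m}\,\delta_p,
\qquad m=6\log_2(2\lambda),
\end{equation}
where $S(x)$ makes the total mass equal to $1$. We prove in Theorem~\ref{thm:main} that this is a strong $K$-random projection with $K=48m+1$, and that its coefficients form a $K$-gentle partition of unity. The result quoted from \cite{LN} is thus proved along the way. Completeness is not needed, and it is enough that $M$ be doubling.

The idea is that a good measure, although hard to find on $M$, is easy to write down on $M\times(0,\infty)$. Give mass $(2\lambda)^k$ to the point $(p,2^k)$, for each $p\in N_k$. The ball of radius $R\geq4d(x,M)$ about $(x,0)$ then has mass $R^{\log_2(2\lambda)}$, up to a bounded power of $2\lambda$. The upper bound is a geometric series, and the lower bound comes from a single atom. Formula \eqref{eq:formula} is a kernel of Poisson type for this measure. As it has no cut-off, its values at nearby points can be compared term by term.

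Several ingredients are borrowed. Inverse distance weights go back to Shepard \cite{Sh}, and an exponent of logarithmic size to \cite{JLS}. The pairs $(k,p)$ are the vertices of a hyperbolic filling, as in \cite{BP}. The termwise comparison of normalized weights is familiar from the exponential mechanism of \cite{MT}, and our transport plan is the standard one of \cite[Theorem~6.15]{Vil}. We are not aware of an earlier use of \eqref{eq:formula}.

After the main theorem we recall how random projections give extension operators (Theorem~\ref{thm:ext}). We then prove the criterion of \cite{AP} for the bounded approximation property (Theorem~\ref{thm:BAP}), with a standard perturbation argument in place of $M$-ideals and the Ando--Choi--Effros theorem. The compact case of this criterion is due to Godefroy \cite{G}.

\section{Preliminaries}

Throughout, $(X,d)$ is a metric space, $M\subseteq X$ is closed and non-empty, and $K\geq1$. A metric space is \emph{doubling with constant $\lambda$} if each of its balls is covered by $\lambda$ balls of half the radius. Open or closed balls may be used in what follows. The value $\lambda=1$ occurs only for a one-point space.

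\begin{definition}[\cite{LN}]\label{def:gentle}
A \emph{$K$-gentle partition of unity} with respect to $M$ consists of a measure space $(\Omega,\Sigma,\Pm)$, a measurable map $\gamma:\Omega\to M$ and measurable functions $\varPsi_x:\Omega\to[0,\infty)$, $x\in X$. One requires that $\varPsi_x=0$ for $x\in M$, that $\int\varPsi_x\,d\Pm=1$ for $x\notin M$, and that
\begin{equation}\label{eq:gentle}
\int_\Omega d(\gamma,x)\,|\varPsi_x-\varPsi_y|\,d\Pm\leq K\,d(x,y)\qquad\forall x,\,y\in X.
\end{equation}
\end{definition}

For separable $M$, let $\mathcal P_1(M)$ be the set of Borel probability measures on $M$ with finite first moment. For $\mu,\nu\in\mathcal P_1(M)$ set
$$W_1(\mu,\nu)=\inf_\pi\int_{M\times M}d(z,w)\,d\pi(z,w),$$
where $\pi$ runs over the measures with marginals $\mu$ and $\nu$.

Given a base point $\bar x$ and a Banach space $Z$, we write $\Lip_0(X,Z)$ for the Lipschitz maps $X\to Z$ vanishing at $\bar x$, normed by the Lipschitz constant. We omit $Z$ when $Z=\R$. The \emph{free space} $\F(X)$ is the closed span of the evaluations $\delta_x$ in $\Lip_0(X)^*$. The following basic facts \cite[Chapter~2]{We} are used only after the proof of Theorem~\ref{thm:main}.
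\begin{itemize}
\item $\F(X)^*=\Lip_0(X)$ and $\|\delta_x-\delta_y\|=d(x,y)$.
\item If $\bar x\in M$, then $\F(M)$ is isometrically a subspace of $\F(X)$.
\item Each $f\in\Lip_0(X,Z)$ has a unique bounded \emph{linearization} $\hat f:\F(X)\to Z$ with $\hat f(\delta_x)=f(x)$, and $\|\hat f\|=\|f\|_{\Lip}$.
\end{itemize}

\subsection{$K$-random projections on closed subsets}

\begin{definition}[\cite{Ohta,AP}]
A \emph{strong $K$-random projection} on $M$ is a family $\{\upsilon_x\}_{x\in X}\subseteq\mathcal P_1(M)$ such that $\upsilon_x=\delta_x$ for $x\in M$ and
$$W_1(\upsilon_x,\upsilon_y)\leq K\,d(x,y)\qquad\forall x,\,y\in X.$$
A \emph{$K$-random projection} is defined in the same way, with $\F(M)$ and its norm distance in place of $\mathcal P_1(M)$ and $W_1$.
\end{definition}

A strong $K$-random projection is also a $K$-random projection. Indeed, $\mu\in\mathcal P_1(M)$ acts on $\Lip_0(M)$ as the Bochner integral $\int\delta_z\,d\mu(z)\in\F(M)$, and integrating $\delta_z-\delta_w$ against a plan gives $\|\mu-\nu\|_{\F(M)}\leq W_1(\mu,\nu)$.

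The next statement contains \cite[Theorem~2.8]{AP}, since subsets of Polish spaces are separable.

\begin{theorem}\label{thm:main}
Let $M$ be a non-empty closed subset of a metric space $X$.
\begin{enumerate}
\item[($a$)] If $M$ is separable, every $K$-gentle partition of unity with respect to $M$ induces a strong $K$-random projection on $M$, namely
$$\upsilon_x=\delta_x\quad(x\in M),\qquad\upsilon_x=\gamma_\#(\varPsi_x\Pm)\quad(x\notin M).$$
\item[($b$)] If $X$ or $M$ is doubling with constant $\lambda$, there are a $K$-gentle partition of unity with respect to $M$ and a strong $K$-random projection on $M$, with
$$K=288\log_2(2\lambda)+1.$$
In particular, $K\leq577\log_2\lambda$ for $\lambda\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
($a$) By \eqref{eq:gentle} with $x\in M$, the measures $\upsilon_y$ have finite first moment. The Lipschitz bound is clear for two points of $M$, so by symmetry let $x\in X$ and $y\notin M$. Put
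$$\sigma=\gamma_\#(\min\{\varPsi_x,\varPsi_y\}\Pm),\qquad\alpha=\upsilon_x-\sigma,\qquad\beta=\upsilon_y-\sigma .$$
The measures $\alpha$ and $\beta$ are nonnegative and have the same mass $\tau$. Leave $\sigma$ in place, and move $\alpha$ to $\beta$ by the plan $\alpha\otimes\beta/\tau$ (nothing moves if $\tau=0$). Since $d(z,w)\leq d(z,x)+d(w,x)$,
$$W_1(\upsilon_x,\upsilon_y)\leq\int_Md(\cdot,x)\,d(\alpha+\beta)=\int_\Omega d(\gamma,x)\,|\varPsi_x-\varPsi_y|\,d\Pm\leq K\,d(x,y).$$
The equality also holds for $x\in M$, because then $\alpha=\delta_x$ contributes nothing.

\medskip
($b$) For $k\in\mathbb Z$, let $N_k$ be a maximal subset of $M$ with mutual distances $>2^k$. Every point of $M$ is within $2^k$ of a point of $N_k$, and
\begin{equation}\label{eq:pack}
\#\{p\in N_k:\ d(x,p)<2^j\}\leq\lambda^{j-k+2}\qquad\text{for $x\in X$ and $k<j$.}
\end{equation}
Indeed, this set lies in the ball of radius $2^{j+1}$ about any of its points. That ball is covered by $\lambda^{j-k+2}$ balls of radius $2^{k-1}$, and each of these contains at most one point of $N_k$. In particular the $N_k$ are countable and $M$ is separable.

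Let $\Lambda=2\lambda$ and $m=6\log_2\Lambda$, so that $2^m=\Lambda^6$. On $\Omega=\{(k,p):k\in\mathbb Z,\ p\in N_k\}$ define
$$\Pm\{(k,p)\}=\Lambda^k,\qquad\gamma(k,p)=p,\qquad D_x(k,p)=2^k+d(x,p).$$
Note that $D_x\geq d(\gamma,x)\geq d(x,M)$. We set $\varPsi_x=0$ for $x\in M$, and
$$\varPsi_x=\frac{D_x^{-m}}{S(x)},\qquad S(x)=\int_\Omega D_x^{-m}\,d\Pm\qquad\text{for $x\notin M$.}$$

\smallskip
\emph{Step 1. For $x\notin M$ we have $0<S(x)<\infty$ and}
\begin{equation}\label{eq:moment}
\int_\Omega D_x\varPsi_x\,d\Pm\leq12\,d(x,M).
\end{equation}
If $D_x(k,p)\leq2^j$, then $k<j$ and $d(x,p)<2^j$. So \eqref{eq:pack} gives
\begin{equation}\label{eq:volume}
\Pm\{D_x\leq2^j\}\leq\sum_{k<j}\lambda^{j-k+2}(2\lambda)^k=\tfrac14\Lambda^{j+2}.
\end{equation}
Let $\ell$ be the integer with $2^\ell\leq d(x,M)<2^{\ell+1}$. Some $p\in N_\ell$ satisfies $d(x,p)\leq3\cdot2^\ell$, and the atom $(\ell,p)$ alone gives
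$$S(x)\geq\Lambda^\ell\,2^{-(\ell+2)m}=\Lambda^{-5\ell-12}.$$
Applying \eqref{eq:volume} to the shells $\{2^j<D_x\leq2^{j+1}\}$, and using $2\Lambda^{-5}\leq\frac12$, we get
$$\int_{\{D_x>2^{\ell+3}\}}D_x^{1-m}\,d\Pm\leq\frac{\Lambda^3}4\sum_{j\geq\ell+3}(2\Lambda^{-5})^j\leq2^{\ell+2}\Lambda^{-5\ell-12}\leq2^{\ell+2}S(x).$$
The remaining set $\{D_x\leq2^{\ell+3}\}$ has finite measure and $D_x\geq2^\ell$, so $S(x)<\infty$. The integral of $D_x^{1-m}$ over this set is at most $2^{\ell+3}S(x)$. Adding the two bounds proves \eqref{eq:moment}.

\smallskip
\emph{Step 2. For $x\notin M$, $y\in X$ and $t=d(x,y)/d(x,M)$ we have}
\begin{equation}\label{eq:harnack}
\varPsi_y\geq(1-2mt)\,\varPsi_x .
\end{equation}
This is trivial if $t\geq1$. If $t<1$, then $y\notin M$ and $|D_y-D_x|\leq d(x,y)\leq tD_x$. Hence $D_y^{-m}\geq(1+t)^{-m}D_x^{-m}$ and $S(y)\leq(1-t)^{-m}S(x)$. By Bernoulli's inequality,
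$$\varPsi_y\geq\Bigl(\frac{1-t}{1+t}\Bigr)^m\varPsi_x\geq(1-t)^{2m}\varPsi_x\geq(1-2mt)\,\varPsi_x .$$

\smallskip
\emph{Step 3. Conclusion.} By \eqref{eq:harnack}, $(\varPsi_x-\varPsi_y)^+\leq2mt\,\varPsi_x$. So \eqref{eq:moment} yields
$$\int_\Omega d(\gamma,x)\,(\varPsi_x-\varPsi_y)^+\,d\Pm\leq24m\,d(x,y),$$
which also holds, trivially, for $x\in M$. Exchanging $x$ and $y$, and using $d(\gamma,x)\leq d(\gamma,y)+d(x,y)$ and $\int\varPsi_y\,d\Pm\leq1$, we obtain
$$\int_\Omega d(\gamma,x)\,(\varPsi_y-\varPsi_x)^+\,d\Pm\leq(24m+1)\,d(x,y).$$
The sum of these two inequalities is \eqref{eq:gentle} with $K=48m+1$. By ($a$), the measures \eqref{eq:formula} form a strong $K$-random projection.
\end{proof}

\begin{remark}
Definition~\ref{def:gentle} does not require $\Pm$ to be finite. If a probability space is preferred, choose $h>0$ on the countable set $\Omega$ with $\int h\,d\Pm=1$, and replace $\Pm$ and $\varPsi_x$ by $h\Pm$ and $\varPsi_x/h$.
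\end{remark}

For completeness we recall the passage to extension operators, which is \cite[Theorems~2.14 and~2.15]{AP}. The argument is the usual one by linearization. Together with Theorem~\ref{thm:main}, it gives the Lee--Naor extension theorem for doubling spaces.

\begin{theorem}\label{thm:ext}
Let $\bar x\in M$. For every Banach space $Z$, a $K$-random projection on $M$ induces a linear extension operator $E:\Lip_0(M,Z)\to\Lip_0(X,Z)$ with $\|E\|\leq K$. Moreover, a $K$-random projection on $M$ exists if and only if there is a weak$^*$-weak$^*$ continuous linear extension operator $\Lip_0(M)\to\Lip_0(X)$ of norm at most $K$.
\end{theorem}

\begin{proof}
Set $E(f)(x)=\hat f(\upsilon_x)$. This is linear in $f$, agrees with $f$ on $M$, and is $K\|f\|_{\Lip}$-Lipschitz in $x$. For $Z=\R$, the operator $E$ is the adjoint of the linearization of $x\mapsto\upsilon_x$, so it is weak$^*$-weak$^*$ continuous.

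Conversely, a weak$^*$-weak$^*$ continuous $E$ with $\|E\|\leq K$ is the adjoint of some $P:\F(X)\to\F(M)$ with $\|P\|\leq K$. Then $\upsilon_x=P\delta_x$ is $K$-Lipschitz in $x$. For $x\in M$ and $g\in\Lip_0(M)$ we have $\langle g,\upsilon_x\rangle=E(g)(x)=g(x)$, so $\upsilon_x=\delta_x$.
\end{proof}

\subsection{Bounded approximation property}

A Banach space has the \emph{$K$-BAP} if its identity can be approximated, uniformly on each compact set, by finite rank operators of norm at most $K$. Let $X$ be separable, let $(x_n)_{n\geq0}$ be a dense sequence with $x_0=\bar x$, and put $M_n=\{x_0,\dots,x_n\}$. The spaces $\F(M_n)$ are finite dimensional and increasing, and their union is dense in $\F(X)$. The following is \cite[Theorem~2.19]{AP}.

\begin{theorem}\label{thm:BAP}
The space $\F(X)$ has the $K$-BAP if and only if there are $K$-Lipschitz maps $x\mapsto\upsilon^n_x$ from $X$ to $\F(M_n)$ such that $\|\upsilon^n_x-\delta_x\|\to0$ as $n\to\infty$ for every $x\in\bigcup_jM_j$.
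\end{theorem}

\begin{proof}
Given such maps, let $T_n$ be the linearization of $x\mapsto\upsilon^n_x-\upsilon^n_{\bar x}$. It has finite rank and norm at most $K$. Since $\upsilon^n_{\bar x}\to\delta_{\bar x}=0$, the operators $T_n$ converge pointwise to the identity on the dense subspace $\bigcup_j\F(M_j)$. Being uniformly bounded, they converge to it uniformly on compact sets.

Conversely, assume the $K$-BAP. For $j\geq1$ choose a finite rank operator $A_j=\sum_i\langle f_i,\cdot\rangle\mu_i$ with $\|A_j\|\leq K$ and $\|A_j\delta_x-\delta_x\|\leq1/j$ for $x\in M_j$. Replace the finitely many $\mu_i$ by nearby elements of $\bigcup_n\F(M_n)$. This gives an operator $B_j$ with $\|B_j-A_j\|\leq1/j$ and with range in some $\F(M_{n_j})$. We may assume $n_1<n_2<\cdots$. The maps
$$\upsilon^n_x=\frac K{K+1/j}\,B_j\delta_x\quad(n_j\leq n<n_{j+1}),\qquad\upsilon^n_x=0\quad(n<n_1)$$
are $K$-Lipschitz, take values in $\F(M_n)$, and converge as required.
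\end{proof}

Applying Theorem~\ref{thm:main} to the sets $M_n$, one recovers the result of Lancien and Perneck\'a \cite{LP} that the free space of a doubling space has the bounded approximation property.

\section{Conclusion}

Unlike the measures obtained from a Whitney covering, the measures \eqref{eq:formula} need not have finite or bounded support. Theorem~\ref{thm:main} does not ask for this: the first moment bound \eqref{eq:moment} is all that is needed, and giving up the support condition is what makes the pointwise inequality \eqref{eq:harnack} possible.

Our argument does not improve the order $\log\lambda$. Naor and Rabani \cite{NR} constructed $n$-point subsets of metric spaces from which the extension of some Banach space valued map loses a factor $c\sqrt{\log n}$. An $n$-point set is doubling with constant $n$, so no bound of order smaller than $\sqrt{\log\lambda}$ can hold in Theorem~\ref{thm:main}($b$). We do not know the answer to the following question.

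\begin{problem}
Does every closed subset with doubling constant $\lambda$ admit a strong $K$-random projection with $K=o(\log\lambda)$ as $\lambda\to\infty$?
\end{problem}

\end{document}
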